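\documentclass[journal,12pt,onecolumn]{IEEEtran}
\usepackage{cite,enumerate}
\usepackage[cmex10]{amsmath}
\usepackage{amssymb,amsthm}

\newcommand\bF{\mathbb F}
\newcommand\mF{\mathcal F}  \newcommand\mC{\mathcal C}
\newcommand\mA{\mathcal A}  \newcommand\mB{\mathcal B}
\newcommand\mT{\mathcal T}
\newcommand\bep{\begin{IEEEproof}}  \newcommand\eep{\end{IEEEproof}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem*{theorem*}{Theorem}

\begin{document}
\title{Improved asymptotic bounds for deletion codes at high noise.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A fraction $1-\varepsilon$ of worst-case erasures can be corrected at a rate of order $\varepsilon$ over an alphabet of size $q=\varepsilon^{-a}$, for any $a>1$. For deletions the same is known when $a>2$, and the known upper bounds allow it for every $a>1$. We prove that it is impossible for $a<3/2$: the rate of a deletion code is $O(q^2\varepsilon^4)$. This is the first of a sequence of bounds, which force the rate below arbitrarily high powers of $\varepsilon$ as $a$ approaches $1$. We also show that the Gilbert-Varshamov type bound for deletions is not tight. For $a>7/2$ we raise the achievable rate from $(1-2/a)\varepsilon$ to $(1-3/(2a))\varepsilon$, which halves the gap to the upper bound.
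\end{abstract}
\begin{IEEEkeywords} information rate, deletion code, longest common subsequence.
\end{IEEEkeywords}

\section{Introduction} \label{intro}

Let $\mF$ be an alphabet with $q\geq 2$ letters, and let $L(x,y)$ denote the length of a longest common subsequence of two words $x,y$. We write $D_q(n,k)$ for the largest size of a code $\mC\subset\mF^n$ in which $L(x,y)<k$ for all distinct $x,y\in\mC$. For integer $k$, these are the codes that correct $n-k$ deletions. The best rate at which a fraction $1-\varepsilon$ of deletions can be corrected is thus
\begin{equation} \label{eq:alpha}
\alpha_q(\varepsilon)=\limsup_{n\to\infty} n^{-1}\log_q D_q(n,\varepsilon n), \quad \varepsilon\in(0,1).
\end{equation}
A codeword is determined by any one of its subsequences of length at least $\varepsilon n$. Using a prefix gives the Singleton bound $\alpha_q(\varepsilon)\leq\varepsilon$. Using the $\lceil \varepsilon q\rceil$ most frequent letters of the codeword gives the alphabet reduction bound (see Haeupler, Shahrasbi and Sudan \cite{HSS}):
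\begin{equation} \label{eq:AR}
\alpha_q(\varepsilon)\leq \varepsilon\log_q\lceil \varepsilon q\rceil .
\end{equation}
In the other direction, two random words have $L(x,y)\geq k$ with probability at most $\binom nk^2q^{-k}$. This gives the Gilbert-Varshamov type bound (see Levenshtein \cite{Lev}):
\begin{equation} \label{eq:GV}
\alpha_q(\varepsilon)\geq \varepsilon\log_q(q\varepsilon^2/e^2).
\end{equation}

We are concerned with the high noise regime $\varepsilon\to0$, studied by Guruswami and Wang \cite{GW}, in which $q$ is polynomial in $1/\varepsilon$. For $q=\lfloor\varepsilon^{-a}\rfloor$ with $a>1$ fixed, the two bounds read
\begin{equation} \label{eq:known}
1-\tfrac2a-o(1)\;\leq\;\frac{\alpha_q(\varepsilon)}{\varepsilon}\;\leq\;1-\tfrac1a+o(1).
\end{equation}
Random codes achieve the right hand side for erasures, and also for list decoding from deletions. It is natural to ask whether either side of \eqref{eq:known} is the truth for unique decoding from deletions. In particular, is a rate of order $\varepsilon$ possible for every $a>1$? The next two theorems show that the answer to both questions is no.

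\begin{theorem} \label{upper} (upper bound) For all $q\geq2$, $\varepsilon\in(0,1)$ and every integer $J\geq1$,
\[ \alpha_q(\varepsilon)\leq \varepsilon\prod_{j=1}^{J}\min\bigl\{1,\;2\varepsilon\,(2^{18}J^3q^2\varepsilon^2)^{j}\bigr\}. \]
In particular $\alpha_q(\varepsilon)\leq 2^{19}q^2\varepsilon^4$, so that rate $\Omega(\varepsilon)$ requires $q=\Omega(\varepsilon^{-3/2})$.
\end{theorem}

\begin{theorem} \label{lower} (lower bound) Let $q=\lfloor\varepsilon^{-a}\rfloor$ with $a$ fixed. As $\varepsilon\to0$,
\[ \alpha_q(\varepsilon)\geq\begin{cases}
\varepsilon^{3+o(1)} &\text{if } a>3/2,\\
\bigl(1-\tfrac{3}{2a}-o(1)\bigr)\,\varepsilon &\text{if } a>7/2.
\end{cases} \]
\end{theorem}

Theorem \ref{upper} improves \eqref{eq:AR} by a power of $\varepsilon$ for each $a\in(1,3/2)$. As far as we know, no earlier bound is $o(\varepsilon)$ for any $a>1$. This includes the sphere packing bound of \cite{Lev}, and the Elias type and linear programming bounds of Yasunaga \cite{Yas}. In view of the random codes just mentioned, such a bound cannot come from the Hamming distance of the code alone, nor from an argument that applies equally to every fixed list size.

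The first case of Theorem \ref{lower} is of interest for $a<2$, where \eqref{eq:GV} is vacuous. There the codes of Bukh, Guruswami and H{\aa}stad \cite{BGH} have positive rate, but the rate they guarantee is below every power of $\varepsilon$. The second case improves \eqref{eq:GV}. It uses the indexing method of Haeupler and Shahrasbi \cite{HS}. With the index alphabets of size about $\varepsilon^{-2}$ from \cite{CHLSW}, that method only recovers the constant $1-2/a$. Our two theorems do not meet, and we do not determine $\alpha_q(\varepsilon)$.

Section \ref{words} contains two results on common subsequences, one for each theorem. The theorems are deduced from them in Section \ref{proofs}. Section \ref{alph} treats the consequences for the alphabet size and the gaps that remain. One lemma on permutations is proved in the Appendix.

\section{Length of common subsequences} \label{words}

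\subsection{An inequality for three words}
We number the positions of a word $0,1,\dots,n-1$. For a positive integer $u$, a \emph{$u$-block} is a maximal set of positions $i$ on which $\lfloor i/u\rfloor$ is constant. An \emph{$(s,u)$-cluster} of a word is a set of $s$ positions that lie in one $u$-block and carry the same letter. For sets of positions we write $B<B'$ if $\max B<\min B'$.

Beame and Huynh-Ngoc \cite[Lemma 5.9]{BH} proved that two of any three permutations of $q$ letters have a common subsequence of length at least $q^{1/3}$. Bukh and Zhou \cite{BZ} extended this to words with repeated letters. The following lemma uses the same idea of labelling by prefixes. We work with clusters instead of single positions, and we add a position term to the labels, so that only repetitions within a block affect the bound.

\begin{lemma} \label{three}
Let $s,u,w,M$ be positive integers, and let $x^1,x^2,x^3\in\mF^n$ satisfy $L(x^t,x^{t'})\leq k$ for $t\neq t'$. For $t=1,2,3$ let $\mB^t$ be a set of pairwise disjoint $(s,u)$-clusters of $x^t$. Suppose that:
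\begin{enumerate}[(a)]
\item distinct clusters $B,B'\in\mB^t$ with the same letter satisfy $B<B'$ or $B'<B$;
\item each $w$-block meets at most $M$ clusters of $\mB^t$ with any given letter;
\item the number $N_c$ of clusters of $\mB^t$ with letter $c$ does not depend on $t$.
\end{enumerate}
Then
\begin{equation} \label{eq:three}
\sum_{c\in\mF}N_c^3\leq 6M\,\frac us\,\Bigl(\frac ks+\frac{2n}{w}+1\Bigr)^3 .
\end{equation}
\end{lemma}
\bep
The left side counts the triples $T=(B_1,B_2,B_3)\in\mB^1\times\mB^2\times\mB^3$ whose clusters all have the same letter. For $t<t'$, let $\lambda_{tt'}(i,j)$ be the length of a longest common subsequence of the first $i$ letters of $x^t$ and the first $j$ letters of $x^{t'}$. With $b_t=\min B_t$, we put
\begin{equation} \label{eq:psi}
\psi_{tt'}(T)=\lfloor\lambda_{tt'}(b_t,b_{t'})/s\rfloor+\lfloor b_t/w\rfloor+\lfloor b_{t'}/w\rfloor .
\end{equation}
This is an integer in $[0,k/s+2n/w]$. It therefore suffices to show that a set $\mT$ of triples on which $\psi_{12},\psi_{13},\psi_{23}$ are all constant has at most $6Mu/s$ elements.

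Let $T,T'$ be triples with $B_t<B'_t$ and $B_{t'}<B'_{t'}$. A common subsequence of the prefixes preceding $B_t$ and $B_{t'}$ can be extended by the $s$ letters of these clusters. Hence $\lambda_{tt'}(b'_t,b'_{t'})\geq\lambda_{tt'}(b_t,b_{t'})+s$, and $\psi_{tt'}(T')>\psi_{tt'}(T)$. We conclude:
\begin{equation} \label{eq:anti}
\text{for } T,T'\in\mT,\text{ the relation } B_t<B'_t \text{ holds for at most one } t.
\end{equation}

Fix $T^0\in\mT$. For each $T\in\mT$ there is a $t$ such that $B_t$ lies in the same $u$-block as $B^0_t$. Otherwise each of the three pairs $B_t,B_t^0$ would be ordered, two of them in the same direction, contrary to \eqref{eq:anti}. A $u$-block contains at most $u/s$ clusters of $\mB^t$, so there are at most $3u/s$ possibilities for this pair $(t,B_t)$.

It remains to show that at most $2M$ triples of $\mT$ share a given cluster, say $B_1$. These triples all have the same letter. Each of the three terms of $\psi_{12}$ is non-decreasing in $b_2$, and their sum is constant. So $\lfloor b_2/w\rfloor$ is constant, and by (b) there are at most $M$ possibilities for $B_2$. The same holds for $B_3$. Using (a), number each set of possibilities $1,2,\dots$ from left to right, so that a triple is described by a pair $(m_2,m_3)\in\{1,\dots,M\}^2$. By \eqref{eq:anti}, distinct triples have distinct values of $m_2-m_3$. There are fewer than $2M$ such values.
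\eep

\subsection{Separated families}
A \emph{matching} between words $x$ and $y$ is a sequence of pairs $(i,j)$ with $x_i=y_j$, strictly increasing in both coordinates. When $x=y$ we require in addition that $i\neq j$ in every pair. A set $\mA$ of words of length $N$ is \emph{$\eta$-separated} if every matching between two members of $\mA$, equal or not, has at most $\eta N$ pairs.

\begin{proposition} \label{sep}
Let $K\geq2$ and $\eta_K=202^2K^{-2/3}(\log_2K)^{17}$. There is a positive integer $m_K$ such that, for all large multiples $N$ of $m_K$, there is an $\eta_K$-separated set of $\lfloor 2^{N/K^2}\rfloor$ words of length $N$ over $K$ letters.
\end{proposition}

The proof is a recursion in which letters are replaced by words. Bukh and Zhou \cite{BZ} used such a recursion to derive a conditional bound for twins in words from a hypothetical family of permutations. We substitute planes of a three dimensional space instead. The geometry is that of their explicit family of permutations, which refines a construction of Beame, Blais and Huynh-Ngoc \cite{BBH}.

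For an odd prime $p$, let $V_p$ be the set of the $p^3$ polynomials of degree at most $2$ over $\bF_p$. By a \emph{plane} we mean one of the $p^2$ sets
\[ H_{\xi,b}=\{P\in V_p: P(\xi)=b\},\quad \xi,b\in\bF_p. \]
We identify $\bF_p$ with $\{0,\dots,p-1\}$. A \emph{sorted listing} of $H_{\xi,b}$ is a word containing each of its $p^2$ elements exactly once, along which the derivative $P'(\xi)$ is non-decreasing.

\begin{lemma} \label{planes} Sorted listings $x,y$ of two distinct planes satisfy $L(x,y)\leq2$.
\end{lemma}
\bep
Let the planes be $H_{\xi,b}$ and $H_{\zeta,c}$. They are disjoint if $\xi=\zeta$, so let $\xi\neq\zeta$. On their intersection we have
\[ P'(\xi)+P'(\zeta)=2(b-c)/(\xi-\zeta)\quad\text{in }\bF_p . \]
Hence the sum of the two integer representatives takes at most two values. A polynomial in the intersection is determined by $P'(\xi)$. So along a common subsequence $P'(\xi)$ is strictly increasing and $P'(\zeta)$ is non-decreasing. Their sum is then strictly increasing, and the lemma follows.
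\eep

Next we need many listings of one and the same plane.

\begin{lemma} \label{perm} For every $m\geq1$ there is a distribution on the orderings of an $m$-element set such that two independent samples $\pi,\pi'$ satisfy $\mathbb E\,L(\pi,\pi')\leq24m^{1/3}$.
\end{lemma}
The proof is in the Appendix.

\begin{lemma} \label{listings} Let $p>100$. Each plane has $p^4$ sorted listings, any two of which satisfy $L(x,y)\leq48p^{4/3}$.
\end{lemma}
\bep
The value of $P'(\xi)$ divides $H_{\xi,b}$ into $p$ lines of size $p$. Order each line independently according to Lemma \ref{perm}, and concatenate the lines in increasing order of $P'(\xi)$. For two independent listings $x,y$ of this kind, $L(x,y)/p$ is a sum of $p$ independent variables in $[0,1]$, and its mean is at most $24p^{1/3}$. By the Chernoff bound, it exceeds $48p^{1/3}$ with probability at most $\exp(-8p^{1/3})$. Since $p^8\exp(-8p^{1/3})<1$ for $p>100$, a sample of $p^4$ listings has the required property with positive probability.
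\eep

The listing used at a given position will be selected by an auxiliary word, for which the usual random choice suffices.

\begin{lemma} \label{random} For $p\geq3$ and all large $N$, there is an $8p^{-2}$-separated set of $\lceil2^{N/p^2}\rceil$ words of length $N$ over $p^4$ letters.
\end{lemma}
\bep
Choose the words independently and uniformly, and let $m=\lceil 8N/p^2\rceil\leq N$. A given increasing sequence of $m$ pairs is a matching between two independent words with probability $p^{-4m}$. The same is true of a word and itself. Indeed, an increasing partial map without fixed points has no cycles, so the $m$ required equalities are the edges of a forest. In either case a matching of size $m$ exists with probability at most
\[ \tbinom Nm^2p^{-4m}\leq(e/8)^{2m}\leq 8^{-m}. \]
For large $N$ we have $\lceil2^{N/p^2}\rceil^2\,8^{-m}<1$, so some choice has no such matching. In particular its words are distinct.
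\eep

A \emph{chain} is a set of pairs $(i,j)$ that can be listed so that both coordinates are non-decreasing. A chain in $\{0,\dots,N-1\}^2$ has fewer than $2N$ elements, because $i+j$ increases along it.

\begin{lemma} \label{chain} Let $x,y$ belong to an $\eta$-separated set of words of length $N$. Let $S$ be a chain of pairs $(i,j)$ with $x_i=y_j$, and with $i\neq j$ if $x=y$. Then $|S|\leq3\eta N$.
\end{lemma}
\bep
List $S$ in increasing order. The first pair, together with the pairs that exceed their predecessor in both coordinates, forms a matching between $x$ and $y$. Now consider the pairs $(i,j)$ whose predecessor is of the form $(i,j^-)$. Here $j^-<j$ and $y_{j^-}=y_j$. If $(i',j')$ is a later pair of this kind, with predecessor $(i',j'^-)$, then $j^-<j\leq j'^-<j'$. So the pairs $(j^-,j)$ form a matching of $y$ with itself. In the same way the remaining pairs give a matching of $x$ with itself. Each of the three classes therefore has at most $\eta N$ elements.
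\eep

\emph{Proof of Proposition \ref{sep}}: We use induction on $K$. For $K<202^3$ we have $\eta_K\geq1$, and any set of words of the required size will do. Otherwise choose a prime $p$ with $K^{1/3}/2\leq p\leq K^{1/3}$, so that $p>100$.

Let $N$ be a large multiple of $m_{p^2}$, and let $\mA$ be an $\eta_{p^2}$-separated set of $\lfloor2^{N/p^4}\rfloor$ words of length $N$, whose letters we take to be the $p^2$ planes. Assign distinct words $\tilde x$ from Lemma \ref{random} to the words $x\in\mA$. Number the $p^4$ listings of each plane given by Lemma \ref{listings}. Let $\hat x$ be the word obtained from $x$ on replacing each plane $x_i$ by its listing number $\tilde x_i$. The words $\hat x$ are distinct, have length $p^2N$, and use $p^3\leq K$ letters.

Take a matching between $\hat x$ and $\hat y$. Let $S$ be the set of pairs $(i,j)$ such that a letter of the $i$th listing in $\hat x$ is matched to a letter of the $j$th listing in $\hat y$. Then $S$ is a chain. If $x=y$ it contains no pair $(i,i)$, because a listing has no repeated letter. Every pair of $S$ is of one of three kinds.
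\begin{itemize}
\item $x_i\neq y_j$. There are at most $2N$ such pairs, and each accounts for at most $2$ matched letters, by Lemma \ref{planes}.
\item $x_i=y_j$ and $\tilde x_i\neq\tilde y_j$. There are at most $3\eta_{p^2}N$ such pairs by Lemma \ref{chain}, and each accounts for at most $48p^{4/3}$ matched letters.
\item $x_i=y_j$ and $\tilde x_i=\tilde y_j$. There are at most $24N/p^2$ such pairs, by Lemma \ref{chain} applied to $\tilde x,\tilde y$, and each accounts for at most $p^2$ matched letters.
\end{itemize}
Adding up and dividing by $p^2N$, we see that the words $\hat x$ form an $\eta$-separated set with
\[ \eta=p^{-2}\bigl(28+144\,p^{4/3}\eta_{p^2}\bigr)\leq 4K^{-2/3}\cdot172\cdot202^2(\log_2p^2)^{17}\leq 688\,(2/3)^{17}\,\eta_K<\eta_K . \]
Their number is $\lfloor2^{N/p^4}\rfloor\geq\lfloor2^{p^2N/K^2}\rfloor$. Discarding surplus words proves the proposition with $m_K=p^2m_{p^2}$. \hfill\IEEEQED

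\section{Proofs of Theorems \ref{upper} and \ref{lower}} \label{proofs}

\subsection{Proof of Theorem \ref{upper}}
We will use Lemma \ref{three} to show that, in all but polynomially many codewords, at least half of the positions carry a letter which is repeated many times nearby. Such a codeword has a subsequence of length $\varepsilon n$ consisting of long runs, and there are few such subsequences.

If $q\varepsilon\leq1$, every word has a letter occurring at least $\varepsilon n$ times. Then $D_q(n,\varepsilon n)\leq q$ and $\alpha_q(\varepsilon)=0$. So let $q\varepsilon>1$, and put
\[ \beta=2^{18}J^3q^2\varepsilon^2 . \]
If $2\varepsilon\beta>1$, the assertion is the Singleton bound. Otherwise let $m$ be the largest integer in $\{1,\dots,J\}$ with $2\varepsilon\beta^m\leq1$. We must show that
\begin{equation} \label{eq:goal}
\alpha_q(\varepsilon)\leq\varepsilon\prod_{j=1}^m2\varepsilon\beta^j .
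\end{equation}

Choose powers of two $E$ and $A$ with $1/(2\varepsilon)<E\leq1/\varepsilon$ and $\beta/2<A\leq\beta$. Then
\begin{equation} \label{eq:Am}
A^m\leq 1/(2\varepsilon)<E .
\end{equation}
For $0\leq j\leq m$ define the integers
\[ s_j=\prod_{i=1}^j\frac{E}{A^i},\qquad w_j=s_jA^j . \]
We have $s_0=w_0=1$. For $j<m$ we have $w_{j+1}=Es_j$, which is a multiple of $w_j$.

Call a position $i$ of a word $x$ \emph{$j$-dense} if the letter $x_i$ occurs at least $s_j$ times in the $w_j$-block containing $i$. Every position is $0$-dense. For $0\leq j<m$, let $P_j(x)$ be the set of positions that are $j$-dense but not $(j+1)$-dense. A position that is not $m$-dense belongs to some $P_j(x)$.

Let $n\geq w_m$, and let $\mC\subset\mF^n$ satisfy $L(x,y)<\varepsilon n$ for distinct $x,y\in\mC$. Put
\begin{align*}
\mC_j&=\{x\in\mC:|P_j(x)|\geq n/(2J)\},\quad 0\leq j<m,\\
\mC_m&=\{x\in\mC: x\text{ has at least $n/2$ positions that are $m$-dense}\}.
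\end{align*}
Since $m\leq J$, these $m+1$ sets cover $\mC$.

\begin{lemma} \label{few} For $0\leq j<m$ we have $|\mC_j|\leq2(n+1)^q$.
\end{lemma}
\bep
Let $x\in\mC_j$ and write $s=s_j$. Since $w_j$ divides $w_{j+1}$, the occurrences of a given letter in a given $w_j$-block either all belong to $P_j(x)$ or all lie outside it. In the first case there are at least $s$ of them. We cut them from left to right into groups of $s$, and discard the remainder, which is at most half of them. This produces a set $\mB(x)$ of disjoint $(s,w_j)$-clusters, with
\[ |\mB(x)|\geq\frac{n}{4Js}. \]
Condition (a) of Lemma \ref{three} holds by construction. The positions in these clusters are not $(j+1)$-dense. Hence condition (b) holds with $w=w_{j+1}=Es$ and $M=s_{j+1}/s=E/A^{j+1}$.

Record for each $x\in\mC_j$ the number $N_c$ of clusters in $\mB(x)$ with letter $c$, for every $c\in\mF$. There are at most $(n+1)^q$ possible records. Suppose three distinct codewords have the same record. We apply Lemma \ref{three} to them, with $u=w_j$ and $k=n/E\geq\varepsilon n$. Here $Mu/s=E/A$, and $1\leq n/(Es)$. Since $\sum_cN_c^3\geq q^{-2}(\sum_cN_c)^3$, we get
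\[ \frac1{q^2}\Bigl(\frac n{4Js}\Bigr)^3\leq\frac{6E}{A}\Bigl(\frac{4n}{Es}\Bigr)^3 . \]
It follows that
\[ A\leq 6\cdot2^{12}J^3q^2/E^2<6\cdot2^{14}J^3q^2\varepsilon^2<\beta/2, \]
contrary to the choice of $A$. So each record belongs to at most two codewords.
\eep

\begin{lemma} \label{runs} We have $|\mC_m|\leq q^{h}$, where $h=\lceil\varepsilon n/s_m\rceil$.
\end{lemma}
\bep
Let $x\in\mC_m$. By \eqref{eq:Am}, the number of $w_m$-blocks containing an $m$-dense position is at least
\[ \frac n{2w_m}=\frac n{2s_mA^m}\geq\frac{\varepsilon n}{s_m}. \]
Each of these blocks contains $s_m$ copies of some letter. Thus $x$ has a subsequence $c_1^{s_m}c_2^{s_m}\cdots c_h^{s_m}$, where $c^s$ denotes $s$ copies of $c$. Its length is at least $\varepsilon n$, so no other codeword contains it. There are $q^h$ words of this form.
\eep

The two lemmas give
\[ D_q(n,\varepsilon n)\leq q^{\lceil\varepsilon n/s_m\rceil}+2J(n+1)^q . \]
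Letting $n\to\infty$ we obtain $\alpha_q(\varepsilon)\leq\varepsilon/s_m=\varepsilon\prod_{j=1}^mA^j/E$. As $A\leq\beta$ and $1/E<2\varepsilon$, this proves \eqref{eq:goal}. The last assertion of the theorem follows from the case $J=1$. \hfill\IEEEQED

\subsection{Proof of Theorem \ref{lower}}
Let
\[ K=\lceil\varepsilon^{-3/2}(\ln(1/\varepsilon))^{28}\rceil . \]
Then $K=\varepsilon^{-3/2-o(1)}$. Since $\tfrac23\cdot28>17$, we also have $\eta_K=o(\varepsilon)$.\\

\emph{The case $a>3/2$}: For small $\varepsilon$ we have $K\leq q$ and $\eta_K<\varepsilon$. The sets of Proposition \ref{sep} are then codes with $L(x,y)<\varepsilon N$ for distinct $x,y$. Therefore
\[ \alpha_q(\varepsilon)\geq\frac1{K^2\log_2q}=\varepsilon^{3+o(1)} . \]

\emph{The case $a>7/2$}: Following \cite{HS}, we attach one fixed index word to every word of a code for the Hamming metric. The code is supplied by the following theorem.

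\begin{theorem*} (Tsfasman-Vl\u{a}du\c{t}-Zink bound) \cite{TVZ} Let $Q$ be an even power of a prime, and let $0<\delta<1-1/(\sqrt Q-1)$. There are $Q$-ary codes of lengths $n\to\infty$ with Hamming distance at least $\delta n$ and rate at least $1-\delta-1/(\sqrt Q-1)-o(1)$.
\end{theorem*}

Let $Q$ be the largest power of $4$ with $KQ\leq q$. Then $Q=\varepsilon^{-(a-3/2)+o(1)}$, and $a>7/2$ implies $1/(\sqrt Q-1)=o(\varepsilon)$. So for small $\varepsilon$ the theorem applies with $\delta=1-\varepsilon+3\eta_K$. Let $\mC'$ be one of the resulting codes, of large length $n$.

Take a word from Proposition \ref{sep} whose length lies in $[n,n+m_K]$, and let $z$ be its prefix of length $n$. For large $n$, every matching of $z$ with itself has at most $2\eta_Kn$ pairs. Define
\[ \mC=\bigl\{\bigl((z_0,c_0),\dots,(z_{n-1},c_{n-1})\bigr):c\in\mC'\bigr\}, \]
which is a code over $KQ\leq q$ letters.

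Consider a matching between two distinct words of $\mC$. Its pairs $(i,j)$ with $i\neq j$ form a matching of $z$ with itself, so they number at most $2\eta_Kn$. Its pairs with $i=j$ are positions where two distinct words of $\mC'$ agree, so they number at most $(\varepsilon-3\eta_K)n$. The total is less than $\varepsilon n$. Letting $n\to\infty$ gives
\[ \alpha_q(\varepsilon)\geq\Bigl(\varepsilon-3\eta_K-\frac1{\sqrt Q-1}\Bigr)\log_qQ=\Bigl(1-\frac3{2a}-o(1)\Bigr)\varepsilon . \]
This is the second case of Theorem \ref{lower}. \hfill\IEEEQED

\section{On the size of the alphabet} \label{alph}
The higher values of $J$ in Theorem \ref{upper} matter when $q$ is close to $1/\varepsilon$. For $a>1$ define
\begin{equation} \label{eq:r}
r(a)=\sum_{j\geq0}\max\{0,\,1-2j(a-1)\}.
\end{equation}
This function is piecewise linear. It equals $1$ for $a\geq3/2$, equals $4-2a$ on $[5/4,3/2]$, and equals $9-6a$ on $[7/6,5/4]$. Comparing the sum with an integral gives $r(a)\geq1/(4(a-1))$.

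\begin{corollary} \label{cor} Let $\varepsilon\to0$.
\begin{enumerate}
\item If $a>1$ is fixed and $q\leq\varepsilon^{-a}$, then $\alpha_q(\varepsilon)=O(\varepsilon^{r(a)})$.
\item If $q=O(1/\varepsilon)$ and $\ell=\ln(1/\varepsilon)$, then $\alpha_q(\varepsilon)\leq\exp(-\Omega(\ell^2/\ln\ell))$.
\end{enumerate}
\end{corollary}
\bep
For the first assertion fix $J\geq1/(2(a-1))$. The $j$th factor in Theorem \ref{upper} is at most $1$, and is also $O(\varepsilon^{1-2j(a-1)})$. For the second take $J=\lfloor\ell/(8\ln\ell)\rfloor$. For small $\varepsilon$ we have $2^{18}J^3q^2\varepsilon^2\leq\ell^4$, so each of the $J$ factors is at most $2\varepsilon\ell^{4J}\leq2\sqrt\varepsilon$.
\eep

By \cite{BGH}, the rate is positive whenever $\varepsilon>2/(q+\sqrt q)$. An alphabet of size about $2/\varepsilon$ thus suffices for positive rate. Corollary \ref{cor} shows that a rate of $\varepsilon^{\rho}$, for fixed $\rho$, requires $q\geq\varepsilon^{-1-1/(4\rho)+o(1)}$.

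Two quantities remain undetermined. The first is the infimum $a^*$ of the exponents $a$ for which $q=\lfloor\varepsilon^{-a}\rfloor$ permits rate $\Omega(\varepsilon)$. Theorem \ref{upper} and \eqref{eq:GV} give
\[ \tfrac32\leq a^*\leq2, \]
whereas the corresponding exponent for erasures is $1$. The second is the coefficient $\kappa$ in $\alpha_q(\varepsilon)=(1-\kappa/a)\varepsilon$. For $a>7/2$, Theorem \ref{lower} and \eqref{eq:AR} give
\[ 1-o(1)\leq\kappa\leq\tfrac32+o(1). \]
The value $3/2$ has the same origin in both, namely the exponent $1/3$ for common subsequences of three permutations. We do not know whether it is the true value in either case.

\appendices
\section{Random orderings with short common subsequences}
We prove Lemma \ref{perm}. The distribution is a randomization of the permutations of \cite{BZ}. Its bound is below the value $\sqrt m$ conjectured in \cite{BZ}, and has the order of the lower bound $m^{1/3}$ of Houdr\'e and Xu \cite{HX}. We use the fact that two independent uniform orderings $\sigma,\sigma'$ of $p$ letters satisfy $\mathbb E\,L(\sigma,\sigma')\leq2\sqrt p$; see \cite{Pil}.

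Choose an odd prime $p$ with $m^{1/3}\leq p\leq3m^{1/3}$. Restricting orderings to a subset does not increase $L$. So it is enough to give a distribution on orderings of $V_p$ with $\mathbb E\,L(\pi,\pi')\leq8p$.

Choose $\xi\in\bF_p$ and two orderings $\sigma,\tau$ of $\bF_p$, independently and uniformly. A polynomial $P\in V_p$ is determined by $P(\xi)$, $P'(\xi)$ and its quadratic coefficient. Let $\pi$ list $V_p$ lexicographically by these three values, using the order $\sigma$ for the first, the natural order for the second, and $\tau$ for the third. Then $\pi$ is a concatenation of sorted listings of the $p$ planes $H_{\xi,b}$. Let $\pi'$ be an independent sample, obtained from $\xi',\sigma',\tau'$.

Suppose $\xi\neq\xi'$. The pairs of planes used by a common subsequence form a chain, so there are fewer than $2p$ of them. By Lemma \ref{planes}, $L(\pi,\pi')\leq4p$.

Suppose $\xi=\xi'$. A common subsequence then uses at most $L(\sigma,\sigma')$ values of $P(\xi)$. For each of these it uses at most $p$ values of $P'(\xi)$, and for each pair of values it uses at most $L(\tau,\tau')$ polynomials. The conditional expectation of $L(\pi,\pi')$ is therefore at most $2\sqrt p\cdot p\cdot2\sqrt p=4p^2$.

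The second case has probability $1/p$. Hence
\[ \mathbb E\,L(\pi,\pi')\leq4p+4p\leq24m^{1/3}, \]
which proves Lemma \ref{perm}. \hfill\IEEEQED

\end{document}
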